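# Langevin Dynamics meets Birth–Death: the Convergence Rates Add

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birth–death Langevin dynamics, the Wasserstein–Fisher–Rao gradient flow of the Kullback–Leibler divergence, combines a diffusion with a reweighting mechanism. Domingo-Enrich and Pooladian conjectured that the convergence rates of the two mechanisms add. Existing bounds of this kind need a log-concave target, or a log-Sobolev inequality together with a pointwise lower bound on the initial density. We prove the conjecture for every target with a spectral gap and every initial density. The proof treats birth–death as the regularization of importance weights studied by Korba and Portier. We build a single divergence that (i) regularization and (ii) diffusion both contract at their optimal rates. The resulting exponent cannot be improved, and the burn-in time is logarithmic in the inverse of the gap. The results hold for all reversible Markov processes. Under a moment condition, they extend to non-reversible processes and to targets without a gap.

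## 1 Introduction

Bayesian inference and molecular simulation both require samples from a density $\pi\propto e^{-V}$ that is known only up to a constant. The Langevin diffusion is a standard tool for this task. Its speed is governed by a spectral gap $\lambda$, which is exponentially small when $\pi$ has modes separated by high barriers.

Lu, Lu and Nolen [1] proposed to help the diffusion by removing mass where it is in excess and creating mass where it is lacking. With a birth–death intensity $\kappa>0$, the law $\rho_t$ evolves by

$$
\partial_t\rho_t=\nabla\cdot\Big(\rho_t\nabla\log\frac{\rho_t}{\pi}\Big)-\kappa\rho_t\Big(\log\frac{\rho_t}{\pi}-\mathrm{KL}(\rho_t\|\pi)\Big).\tag{1}
$$

This is the Wasserstein–Fisher–Rao gradient flow of $\mathrm{KL}(\cdot\|\pi)$. From a typical start, the first term alone makes the divergence decay like $e^{-2\lambda t}$, and the second alone like $e^{-2\kappa t}$ [1, 2, 3]. On numerical evidence, Domingo-Enrich and Pooladian [3] conjectured that the two rates add. We take this to mean that the exponent of (1) is $2(\kappa+\lambda)$. Since $\lambda$ is at least the log-Sobolev constant, this implies the version of the conjecture stated with that constant.

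The difficulty is that birth–death acts slowly where $\rho_t/\pi$ is very small. Earlier additive bounds avoid this situation by assuming $\rho_0\ge e^{-M}\pi$ everywhere, or by restricting to log-concave settings [4]. The first assumption excludes a start confined to one mode, and the second excludes multimodal targets.

We remove both restrictions. For every target with $\lambda>0$ and every initial density $\rho_0$, we prove that

$$
\mathrm{KL}(\rho_t\|\pi)+\mathrm{KL}(\pi\|\rho_t)\le 8\,e^{-2(\kappa+\lambda)(t-t_*)}\quad\text{for } t\ge t_*=\frac1\kappa\log\frac{11\,(1+\kappa/\lambda)}{\int\min(\rho_0,\pi)}.
$$

We also show that (i) the exponent is optimal for every target, (ii) the diffusion may be replaced by other Markov processes, and (iii) when $\lambda=0$ a moment condition suffices and cannot be dropped. Our starting point is the observation of Korba and Portier [5] that raising importance weights to a power performs a mirror descent step and reduces their variance.

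Section 2 relates (1) to regularized weights and introduces the divergence on which the analysis rests. Section 3 contains the main results. Earlier work is discussed in Section 4 and examples are given in Section 5. All proofs are in the appendix.

Throughout, $\pi(f)=\int f\,d\pi$. Variances, the spaces $L^p$ and the inner product $\langle\cdot,\cdot\rangle$ refer to $\pi$, and $\|\cdot\|$ is the $L^2$ norm. We write $L^2_0$ for the centered functions in $L^2$, $x_\pm=\max(\pm x,0)$, and $\theta_t=e^{-\kappa t}$.

## 2 Motivation

Let $u_t=d\rho_t/d\pi$ and $L=\Delta-\nabla V\cdot\nabla$. Equation (1) becomes

$$
\partial_tu_t=Lu_t-\kappa u_t\big(\log u_t-\pi(u_t\log u_t)\big).\tag{2}
$$

The last term only preserves the total mass. Up to normalization, $u_t$ therefore coincides with a solution of

$$
\partial_tw_t=Lw_t-\kappa w_t\log w_t.\tag{3}
$$

Without $L$, equation (3) is solved by $R_tw=w^{\theta_t}$. This is the operation studied in [5]. A sample from $\rho$ carrying the regularized weight $(\pi/\rho)^\eta$ represents the measure $\pi^\eta\rho^{1-\eta}$, whose density with respect to $\pi$ is $u^{1-\eta}$. Running birth–death for a time $t$ amounts to taking $1-\eta=\theta_t$; see also [3, 6].

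To add the two rates, we look for one functional that both mechanisms contract optimally. The usual candidates fail.

- Regularization contracts $\mathrm{KL}(\pi\|\rho)$ by the factor $1-\eta$ [5, proof of Lemma 2], but we need $(1-\eta)^2$.
- The diffusion contracts $\mathrm{Var}(u)$ by $e^{-2\lambda t}$, but regularization leaves it unchanged when $u$ is a multiple of an indicator.
- Regularization multiplies $\mathrm{Var}(\log u)$ by exactly $(1-\eta)^2$, but $(\log r)^2$ is not convex for large $r$, so the diffusion does not control it.

We therefore use the logarithm for small values and the identity for large ones. Set

$$
G(r)=\log r\quad(0<r\le1),\qquad G(r)=r-1\quad(r\ge1).
$$

The function $G$ is concave, with $G'(r)=\max(1,1/r)$ and $\log r\le G(r)\le r-1$.

**Definition 1.** Let $w\in L^1$ be nonnegative and nonzero. If $\log w\in L^1$, let $a>0$ be the unique number such that $\pi(G(aw))=0$, and set

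$$
\mathcal D(w)=\pi\big(G(aw)^2\big).
$$

Otherwise set $\mathcal D(w)=\infty$. For a probability measure $\rho\ll\pi$, write $\mathcal D(\rho)=\mathcal D(d\rho/d\pi)$.

The number $a$ exists because $c\mapsto\pi(G(e^cw))$ is continuous and increases with slope at least one. Multiplying $w$ by a positive constant does not change $\mathcal D(w)$. Our first lemma compares $\mathcal D$ with familiar quantities.

**Lemma 1.**

(i) For $\rho\ll\pi$ with density $u$, each of $\mathrm{Var}(u)$, $\mathrm{Var}(\log u)$ and $\mathrm{KL}(\rho\|\pi)+\mathrm{KL}(\pi\|\rho)$ is at most $\mathcal D(\rho)$.

(ii) If $\|G(w)\|\le\delta$, then $\mathcal D(w)\le e^{2\delta}\delta^2$.

The proof is in Appendix A.1. The next lemma, proved in Appendix A.3, is a sharp counterpart of the variance reduction and contraction lemmas of [5].

**Lemma 2.** For every $\eta\in[0,1)$, we have $\mathcal D(w^{1-\eta})\le(1-\eta)^2\,\mathcal D(w)$.

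**Remark 1.** The normalization $\pi(G(aw))=0$ makes $\mathcal D$ a variance, so that a Poincaré inequality applies to it without loss. In exchange, $a$ moves with time. The terms that this produces have a favorable sign for the diffusion, and are absorbed by a correlation inequality for regularization.

## 3 Birth–death acceleration of a Markov process

This section defines the flow for a general Markov process and then states our results.

### 3.1 The flow

Let $\pi$ be a probability measure on a measurable space, with $L^2_0\ne\{0\}$. We assume the following.

**(A₁)** $(P_t)_{t\ge0}$ is a semigroup of Markov kernels that leaves $\pi$ invariant and is strongly continuous on $L^1$.

Its generator on $L^2$ is denoted by $L$. Solutions of (2) are understood in the mild sense.

**Definition 2.** A solution of (2) is a continuous curve $(u_t)_{t\ge0}$ of probability densities in $L^1$ such that $t\mapsto u_t\log u_t$ is continuous from $(0,\infty)$ to $L^1$ and, for $0<s<t$,

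$$
u_t=P_{t-s}u_s-\kappa\int_s^tP_{t-r}\big[u_r\big(\log u_r-\pi(u_r\log u_r)\big)\big]\,dr.
$$

Nonnegative solutions of (3) are defined in the same way. We set $\rho_t=u_t\pi$.

**Lemma 3.** Assume (A₁). For every nonnegative $w\in L^1$, equation (3) has a unique solution $S_tw$ starting from $w$. The map $S_t$ is continuous on $L^1$ and preserves order. It satisfies $S_t(bw)=b^{\theta_t}S_tw$ for $b>0$, and

$$
P_t\big(w^{\theta_t}\big)\le S_tw\le(P_tw)^{\theta_t}.\tag{4}
$$

If $\log w$ is bounded, then $(P_{t/n}R_{t/n})^nw\to S_tw$ in $L^1$. For every density $u_0$, the unique solution of (2) is $u_t=S_tu_0/\pi(S_tu_0)$.

The proof is in Appendix A.4. By (4), the flow lies between two simple schemes, in which all the regularization is done before or after the Markov step.

### 3.2 Convergence of the flow

Our sharpest results use reversibility.

**(A₂)** Each $P_t$ is self-adjoint on $L^2$, and $\lambda\ge0$ is the bottom of the spectrum of $-L$ on $L^2_0$.

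Assumptions (A₁) and (A₂) hold for the Langevin diffusion on $\mathbb R^d$ or on a torus whenever $V$ is smooth and $e^{-V}$ is integrable. In that case $\lambda$ is the best constant in the Poincaré inequality $\lambda\mathrm{Var}(f)\le\pi(|\nabla f|^2)$ [7]. They also hold for Metropolis and Glauber dynamics in continuous time. The value $\lambda=0$ is allowed.

**Lemma 4.** Under (A₁) and (A₂), we have $\mathcal D(P_tw)\le e^{-2\lambda t}\mathcal D(w)$.

This is proved in Appendix A.5. Together with Lemma 2 it yields our first main result. The three propositions of this subsection are proved in Appendix B.

**Proposition 5.** Assume (A₁) and (A₂). For every $\rho_0\ll\pi$ and every $t\ge0$,

$$
\mathcal D(\rho_t)\le e^{-2(\kappa+\lambda)t}\,\mathcal D(\rho_0).
$$

The value $\mathcal D(\rho_0)$ may be very large or infinite. The next result shows that the flow quickly brings it below a universal constant. Define

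$$
\sigma(\rho_0)=\|(\log u_0)_-\|,\qquad m(\rho_0)=\pi\big(\min(u_0,1)\big).
$$

The overlap $m(\rho_0)$ is positive for every $\rho_0\ll\pi$.

**Proposition 6.** Assume (A₁) and (A₂), and let $\rho_0\ll\pi$. The bound

$$
\mathrm{KL}(\rho_t\|\pi)+\mathrm{KL}(\pi\|\rho_t)\le\mathcal D(\rho_t)\le8\,e^{-2(\kappa+\lambda)(t-t_*)},\qquad t\ge t_*,
$$

holds in each of the following cases:

(i) $\sigma(\rho_0)<\infty$ and $t_*=\dfrac1{2\kappa}\log\big(4+\sigma(\rho_0)^2\big)$;

(ii) $\lambda>0$ and $t_*=\dfrac1\kappa\log\dfrac{11\,(1+\kappa/\lambda)}{m(\rho_0)}$.

Case (ii) gives the conjectured rate with no condition on the initial density. In particular, both Kullback–Leibler divergences may be infinite at time zero. In case (i), the burn-in time does not depend on the Markov process.

**Remark 2.** Lemmas 2 and 4 also cover discrete time. Any sequence of regularization steps with parameters $\eta_k$ and exact Markov steps of durations $h_k$ multiplies $\mathcal D$ by at most $\prod_k(1-\eta_k)^2e^{-2\lambda h_k}$, whatever their sizes and order.

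Reversibility can be replaced by the following condition, which covers hypocoercive processes such as kinetic Langevin dynamics [8].

**(A₃)** There are $M\ge1$ and $\lambda\ge0$ such that $\|P_tf\|\le Me^{-\lambda t}\|f\|$ for all $f\in L^2_0$ and $t\ge0$.

**Proposition 7.** Assume (A₁), (A₃) and $\sigma(\rho_0)<\infty$. There is a constant $C$ such that $\mathcal D(\rho_t)\le t^Ce^{-2(\kappa+\lambda)t}$ for all large $t$.

### 3.3 Optimality of the exponent

It remains to show that the flow is no faster than the sum of its parts. Let $\mathcal B$ be the set of probability measures $\rho\ll\pi$ for which $\log(d\rho/d\pi)$ is bounded. We equip it with the uniform distance between log-densities.

**Proposition 8.** Assume (A₁) and (A₂).

(i) For each $t$, the supremum of $\mathcal D(\rho_t)/\mathcal D(\rho_0)$ over $\rho_0\in\mathcal B\setminus\{\pi\}$ equals $e^{-2(\kappa+\lambda)t}$.

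(ii) For each $\rho_0\in\mathcal B\setminus\{\pi\}$, there is a point $\mu(\rho_0)$ in the spectrum of $-L$ on $L^2_0$ such that
$$
\lim_{t\to\infty}t^{-1}\log\mathrm{KL}(\rho_t\|\pi)=-2\big(\kappa+\mu(\rho_0)\big).
$$
The infimum of $\mu(\rho_0)$ is $\lambda$.

(iii) If $\lambda$ is an eigenvalue of $-L$ on $L^2_0$, then $\liminf_{t\to\infty}e^{2(\kappa+\lambda)t}\mathrm{KL}(\rho_t\|\pi)>0$ for all $\rho_0$ in an open dense subset of $\mathcal B$.

The proof is in Appendix C. The hypothesis of (iii) holds whenever the spectrum is discrete, for instance for the Langevin diffusion on a torus. For a generic start, the divergence then lies eventually between two constant multiples of $e^{-2(\kappa+\lambda)t}$.

## 4 Related work

**Regularized importance sampling [5].** Korba and Portier use the weights $(\pi/\rho)^\eta$ to trade bias for variance in an adaptive sampler. They identify the resulting move with entropic mirror descent, and show that it contracts $\mathrm{KL}(\pi\|\cdot)$ without any bound on the density ratio. We borrow this identification and the strategy of measuring the error under $\pi$. They do not consider (1). The link between mirror descent, tempering and Fisher–Rao flows is developed in [3, 6].

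**Birth–death Langevin dynamics [1, 2].** Lu, Lu and Nolen obtain the exponent $(2-3\delta)\kappa$ after a time $\kappa^{-1}\log(M/\delta^3)$, assuming $\rho_0\ge e^{-M}\pi$ and $\mathrm{KL}(\rho_0\|\pi)\le1$. Lu, Slepčev and Wang remove the second assumption but keep the first. If $\pi$ satisfies a log-Sobolev inequality with constant $\alpha$, this argument gains a further $2\alpha$ in the exponent; see [4, Section 2]. One always has $\alpha\le\lambda$, and $\alpha=0<\lambda$ for targets such as the logistic distribution. Proposition 6 needs neither the pointwise lower bound nor a log-Sobolev inequality, and it gives the exact exponent.

**Log-concave targets [4].** Crucinio and Pathiraja obtain additive bounds without a warm start for a class of strongly log-concave targets, by showing that (1) preserves log-concavity. To our knowledge this is the closest result on the conjecture. Our argument makes no use of curvature.

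**Pure birth–death [3, 9, 10].** Without diffusion, the explicit solution gives the exponent $2\kappa$ asymptotically [3]. Non-asymptotic bounds with exponent $\kappa$ are given in [9] under moment and growth conditions, and in [10] for the symmetrized divergence. It is also shown in [10] that $\mathrm{KL}(\cdot\|\pi)$ satisfies no gradient dominance inequality in the Fisher–Rao geometry. This explains why we change the functional.

**Analytic tools.** The passage between (2) and (3) is the shape–mass decomposition of [11]. Comparisons of the type (4) are classical for semilinear heat equations. Lemma 11 is the Stroock–Varopoulos argument, Lemma 13 adapts Nash's estimate for the logarithm of a solution [12], and Lemma 14 uses the log-convexity method of Agmon and Nirenberg [13]. We are not aware of an earlier use of $\mathcal D$.

## 5 Examples

The three cases below concern equation (1) on $\mathbb R^d$.

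**Gaussian target.** Let $\pi=\mathcal N(0,\lambda^{-1}I)$ and $\rho_0=\mathcal N(x_0,\lambda^{-1}I)$. Then $\log u_t$ stays affine and $\rho_t=\mathcal N(e^{-(\kappa+\lambda)t}x_0,\lambda^{-1}I)$. Hence $\mathrm{KL}(\rho_t\|\pi)=e^{-2(\kappa+\lambda)t}\mathrm{KL}(\rho_0\|\pi)$ at all times.

**Gaussian start.** Let $\rho_0=\mathcal N(0,I)$, and let $\pi$ have a density bounded by $U\ge1$. Then $(\log u_0)_-\le\log U+d+|x|^2/2$, so

$$
\sigma(\rho_0)\le\log U+d+\tfrac12\,\pi(|x|^4)^{1/2}.
$$

The burn-in time in Proposition 6(i) is thus logarithmic in the dimension and in the fourth moment. The barriers between modes do not enter.

**Heavy tails.** Without a spectral gap, the order four of this moment cannot be lowered, as we show in Appendix D.

**Proposition 9.** Let $\pi\propto(1+|x|^2)^{-(d+\nu)/2}$ with $0<\nu<4$, and let $\rho_0=\mathcal N(0,I)$. Then

$$
\lim_{t\to\infty}t^{-1}\log\mathrm{KL}(\rho_t\|\pi)=-\kappa\nu/2>-2\kappa.
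$$

## 6 Conclusion

Regularizing importance weights and running a reversible Markov process contract the same divergence, each at its optimal rate. As a result, birth–death Langevin dynamics converges with the conjectured exponent $2(\kappa+\lambda)$ from every initial density whenever $\lambda>0$. Like the conjecture, our results concern the exact flow. A particle implementation must also estimate $\rho_t$, and we do not address the cost of that estimation.

## A Proofs of the lemmas

We write $g(\varphi)=G(e^\varphi)$. This function is $C^1$, and $g'(\varphi)=\max(1,e^\varphi)=1+g(\varphi)_+$.

### A.1 Proof of Lemma 1

(i) Suppose $\mathcal D(\rho)<\infty$. Since $0=\pi(G(au))\le a-1$, we have $a\ge1$. Because $G'(r)=\max(1,1/r)$, both $au$ and $\log(au)$ are $1$-Lipschitz functions of $G(au)$. Such functions do not increase the variance, so $\mathrm{Var}(u)$ and $\mathrm{Var}(\log u)$ are at most $\mathcal D(\rho)$. The sum of the two Kullback–Leibler divergences is $\mathrm{Cov}(u,\log u)$, and Cauchy–Schwarz gives the last bound.

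(ii) Let $\varphi=\log w$, and let $c$ satisfy $\pi(g(\varphi+c))=0$. As $g'\ge1$, we have $|c|\le|\pi(g(\varphi))|\le\delta$. Hence $g'(x+c)\le e^\delta g'(x)$ for all $x$, and

$$
\mathcal D(w)=\mathrm{Var}(g(\varphi+c))\le e^{2\delta}\mathrm{Var}(g(\varphi))\le e^{2\delta}\delta^2.\qquad\blacksquare
$$

### A.2 An approximation result

**Lemma 10.** Let $w\in L^1$ be nonnegative and nonzero.

(i) If $w_n\to w$ in $L^1$ with $w_n\ge0$, then $\mathcal D(w)\le\liminf_n\mathcal D(w_n)$.

(ii) If $\mathcal D(w)<\infty$ and $w_n=\min(\max(w,1/n),n)$, then $\mathcal D(w_n)\to\mathcal D(w)$.

*Proof.* (i) Normalize so that $\pi(w_n)=\pi(w)=1$. Pass to a subsequence along which $\mathcal D(w_n)$ tends to its lower limit, which we may assume finite. The constants $a_n$ of Definition 1 satisfy

$$
0\le a_n-1\le\pi((a_nw_n-1)_+)\le\mathcal D(w_n)^{1/2}.
$$

Along a further subsequence, $a_n\to a$ and $w_n\to w$ almost everywhere. The functions $G(a_nw_n)$ are bounded in $L^2$, so Fatou's lemma gives $w>0$ almost everywhere and $\pi(G(aw)^2)\le\lim_n\mathcal D(w_n)$. By uniform integrability, $\pi(G(aw))=0$, so the left side is $\mathcal D(w)$.

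(ii) Here $w$ and $\log w$ belong to $L^2$, so $G(bw)\in L^2$ for all $b>0$. Moreover, $G(bw_n)$ lies between $G(bw)$ and $G(b)$. The strictly increasing functions $b\mapsto\pi(G(bw_n))$ therefore converge pointwise to $b\mapsto\pi(G(bw))$, and their zeros converge. Dominated convergence concludes. $\blacksquare$

Consequently, if a map $T$ is $L^1$-continuous on nonzero nonnegative functions and preserves that set, an inequality $\mathcal D(Tw)\le C\mathcal D(w)$ with $C>0$ need only be checked when $\log w$ is bounded. This applies to $P_t$. It applies to powers as well, since $|x^\theta-y^\theta|\le|x-y|^\theta$ and Jensen's inequality give

$$
\|w^\theta-v^\theta\|_{L^1}\le\|w-v\|_{L^1}^\theta,\qquad0<\theta\le1.\tag{5}
$$

### A.3 Proof of Lemma 2

Let $\log w$ be bounded. Put $\varphi_s=e^{-s}\log w+c(s)$, where $c(s)$ is chosen so that $Y=g(\varphi_s)$ is centered. The implicit function theorem shows that $c$ is $C^1$. Thus $\partial_s\varphi_s=-\varphi_s+k$ for a scalar $k=k(s)$.

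Define $r(y)=\big((1+y)\log(1+y)-y\big)/y$ for $y>0$, and $r(0)=0$. The numerator is nonnegative, convex and zero at the origin, so $r$ is nonnegative and nondecreasing. With $H=Y_+r(Y_+)$, we have

$$
g'(\varphi_s)=1+Y_+,\qquad\varphi_sg'(\varphi_s)=Y+H.
$$

It follows that $\partial_sY=-Y-H+k(1+Y_+)$. Since $Y$ stays centered, $k=\pi(H)/(1+\pi(Y_+))$. Hence

$$
\frac12\frac d{ds}\pi(Y^2)=-\pi(Y^2)-\pi(Y_+H)+\frac{\pi(H)\,\pi(Y_+^2)}{1+\pi(Y_+)}.\tag{6}
$$

Both $Y_+$ and $r(Y_+)$ are nondecreasing functions of $Y_+$. Chebyshev's correlation inequality under the measure $Y_+\,d\pi$ gives

$$
\pi(H)\,\pi(Y_+^2)\le\pi(Y_+)\,\pi(Y_+H).
$$

The last two terms of (6) thus have a nonpositive sum. We obtain $\mathcal D(w^{e^{-s}})\le e^{-2s}\mathcal D(w)$, and it remains to take $e^{-s}=1-\eta$. $\blacksquare$

### A.4 Proof of Lemma 3

Let $N(r)=-\kappa r\log r$, with $N(0)=0$.

**Bounded data.** Let $w$ take values in $I=[1/b,b]$. Extend $N|_I$ by constants to a bounded function $\tilde N$ on $\mathbb R$, with Lipschitz constant $\ell$. Picard iteration gives a continuous curve in $L^1$ such that

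$$
w_t=P_tw+\int_0^tP_{t-s}\tilde N(w_s)\,ds.
$$

The flow $\tilde R_h$ of the equation $\dot r=\tilde N(r)$ agrees with $R_h$ on $I$. It is $e^{\ell h}$-Lipschitz, and $\tilde R_hr=r+h\tilde N(r)+O(h^2)$ uniformly in $r$. The semigroup is strongly continuous, uniformly on the compact set $\{\tilde N(w_s):s\le t\}$. Therefore

$$
w_{s+h}=P_h\tilde R_hw_s+o(h)\quad\text{in }L^1,\text{ uniformly in }s\le t.
$$

With $h=t/n$, the $n$ errors add up to at most $ne^{\ell t}o(h)\to0$. The iterates from $w$ stay in $I$, so $(P_hR_h)^nw\to w_t$. Hence $w_t$ takes values in $I$ and solves (3). We call it $S_tw$.

Order preservation and the scaling rule pass from the products to the limit. By (5), so does

$$
\|S_tw-S_tv\|_{L^1}\le\|w-v\|_{L^1}^{\theta_t}.\tag{7}
$$

Jensen's inequality gives $P_hR_h\le R_hP_h$, and both factors preserve order. Exchanging adjacent factors repeatedly yields $P_tR_t\le(P_hR_h)^n\le R_tP_t$. This proves (4).

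**General data.** By (7), $S_t$ extends continuously to all nonnegative $w\in L^1$, locally uniformly in $t$, and keeps the properties above. By (4), $\pi((S_tw)^{1/\theta_t})\le\pi(w)$. The functions $N(S_tw)$ are thus uniformly integrable when $\pi(w)$ is bounded and $t$ lies in a compact subset of $(0,\infty)$. It follows that $t\mapsto N(S_tw)$ is continuous on $(0,\infty)$, and that the integral equation passes to the limit.

**Uniqueness.** Let $v_t,w_t$ be two solutions of (3). Put $z_t=v_t-w_t$, $f_t=N(v_t)-N(w_t)$ and $y(t)=\|z_t\|_{L^1}$. For $t>0$, we have $z_{t+h}=P_h(z_t+hf_t)+o(h)$, and $f_t$ vanishes where $z_t$ does. The function $N$ is concave with $N(0)=0$, hence subadditive. The upper right derivative of $y$ is therefore at most

$$
\pi(\mathrm{sign}(z_t)f_t)\le\pi(N(|z_t|))\le N(y(t)).
$$

Comparison with the ordinary differential equation gives $y(t)\le(y(s)+\varepsilon)^{\theta_{t-s}}$ for $0<s<t$ and $\varepsilon>0$. If $v_0=w_0$, letting $s,\varepsilon\to0$ gives $y=0$.

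**Normalization.** If $w_t=S_tu_0$, its mass $Z_t$ is positive by (4). With $u_t=w_t/Z_t$, it satisfies

$$
(\log Z_t)'=-\kappa\log Z_t-\kappa\pi(u_t\log u_t),\tag{8}
$$

and substitution shows that $u_t$ solves (2). Conversely, let $u_t$ solve (2) and fix $s>0$. Define $Z_t$ by (8) with $Z_s=1$. Then $Z_tu_t$ solves (3) on $[s,\infty)$, so $u_t$ is proportional to $S_{t-s}u_s$. Let $s\to0$ and use (7). $\blacksquare$

### A.5 Proof of Lemma 4

**Lemma 11.** Assume (A₁) and (A₂). Let $f\in\mathrm{Dom}(L)$ take values in a compact interval on which $F$ and $\Psi$ are Lipschitz and $F'\ge(\Psi')^2$ almost everywhere. Then

$$
-\pi(F(f)Lf)\ge\lambda\,\mathrm{Var}(\Psi(f)).
$$

*Proof.* By Cauchy–Schwarz, $(F(p)-F(q))(p-q)\ge(\Psi(p)-\Psi(q))^2$. Take $p=f(x)$ and $q=f(y)$, and integrate against the symmetric measure $\pi(dx)P_h(x,dy)$. This gives

$$
\langle F(f),f-P_hf\rangle\ge\langle\Psi(f),\Psi(f)-P_h\Psi(f)\rangle\ge(1-e^{-\lambda h})\mathrm{Var}(\Psi(f)).
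$$

Divide by $h$ and let $h\to0$. $\blacksquare$

Now let $\log w$ be bounded. Put $v=a(s)P_sw$, where $a(s)$ makes $Y=G(v)$ centered. For $s>0$, the curve $P_sw$ is $C^1$ in $L^2$ and lies in $\mathrm{Dom}(L)$. Its values stay in a fixed compact subinterval of $(0,\infty)$. Thus $a$ is $C^1$, and $\partial_sv=Lv+kv$ with $k=a'/a$.

Since $vG'(v)=1+Y_+$, differentiating $\pi(Y)=0$ gives

$$
0=\pi(G'(v)Lv)+k\,\pi(1+Y_+).
$$

The first term is nonnegative, by Lemma 11 with $F=-G'$ and $\Psi=0$. Hence $k\le0$.

Next take $F=GG'$. Its derivative is $(1-\log r)/r^2$ for $r<1$ and $1$ for $r>1$, so $F'\ge(G')^2$. Lemma 11 with $\Psi=G$ gives

$$
\frac12\frac d{ds}\pi(Y^2)=\pi(F(v)Lv)+k\,\pi(Y_+^2)\le-\lambda\,\pi(Y^2).
$$

As $\pi(Y^2)=\mathcal D(P_sw)$ is continuous at $s=0$, the lemma follows. $\blacksquare$

## B Proofs of Propositions 5, 6 and 7

We first establish two estimates for the early part of the evolution, and then conclude.

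### B.1 Technical results

**Lemma 12.** Assume (A₁), and let $\Sigma=(4+\sigma(\rho_0)^2)^{1/2}$ be finite. If $\theta_t\Sigma\le1$, then $\mathcal D(\rho_t)\le8\,\theta_t^2\Sigma^2$.

*Proof.* Write $\theta=\theta_t\le1/2$, $w=S_tu_0$ and $v=P_tu_0$. By (4) and Jensen's inequality, $\log w\ge\theta P_t\log u_0$. Hence $\|G(w)_-\|\le\theta\sigma(\rho_0)$. By (4) and the concavity of $x\mapsto x^{2\theta}$,

$$
G(w)_+\le(v^\theta-1)_+\le2\theta(\sqrt v-1)_+\le2\theta\sqrt v.
$$

Since $\pi(v)=1$, we get $\|G(w)\|\le\theta\Sigma\le1$. Apply Lemma 1(ii) and $e^2<8$. $\blacksquare$

**Lemma 13.** Assume (A₁) and (A₂) with $\lambda>0$. If $0\le f\le1$ and $\pi(f)\ge m>0$, then for all $t>0$,

$$
\|\log P_tf\|\le2\log\frac2m+\frac4{\lambda mt}.
$$

*Proof.* By monotone convergence we may assume that $f$ is bounded away from zero. Put

$$
b=\log(2/m),\qquad\gamma=\lambda m/2,\qquad h_s=-\log P_sf\ge0,\qquad k_s=(h_s-b)_+.
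$$

Since $P_sf\le1$ has mean at least $m$, the set $\{P_sf\ge m/2\}$ has measure at least $m/2$. The function $k_s$ vanishes there, so Cauchy–Schwarz gives $\pi(k_s)^2\le(1-m/2)\pi(k_s^2)$. Consequently

$$
\mathrm{Var}(h_s)\ge\mathrm{Var}(k_s)\ge\tfrac m2\,\pi(k_s^2).
$$

Lemma 11 with $F(r)=-1/r$ and $\Psi=\log$ now yields

$$
\frac d{ds}\pi(h_s)\le-\gamma\,\pi(k_s^2)\le-\gamma\,(\pi(h_s)-b)_+^2.\tag{9}
$$

It follows that $\pi(h_s)\le b+1/(\gamma s)$.

The function $k_s^2$ is a convex function of $P_sf$, so $\pi(k_s^2)$ is nonincreasing. Integrate the first inequality of (9) over $[t/2,t]$, and set $x=2/(\gamma t)$. We find

$$
\pi(k_t^2)\le x\,\pi(h_{t/2})\le x(b+x)\le(b+x)^2.
$$

Hence $\|h_t\|\le b+\|k_t\|\le2b+x$. $\blacksquare$

### B.2 End of the proofs

**Proposition 5.** Let $\log u_0$ be bounded. By Lemmas 2 and 4,

$$
\mathcal D\big((P_{t/n}R_{t/n})^nu_0\big)\le e^{-2(\kappa+\lambda)t}\mathcal D(u_0).
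$$

Lemma 3 and Lemma 10(i) give the same bound for $S_tu_0$. Since $S_t$ is continuous, Appendix A.2 extends it to all densities. $\blacksquare$

**Proposition 6.** In case (i), Lemma 12 gives $\mathcal D(\rho_{t_*})\le8$. Apply Proposition 5 from time $t_*$, and then Lemma 1(i).

In case (ii), let $s=1/\kappa$ and $m=m(\rho_0)$. By (4), $\pi(S_su_0)\le1$, and so

$$
u_s\ge S_su_0\ge P_s\big(\min(u_0,1)\big).
$$

Lemma 13 and the inequality $\log x\le x-1$ give

$$
\big(4+\sigma(\rho_s)^2\big)^{1/2}\le2+2\log\frac2m+\frac{4\kappa}{\lambda m}\le\frac4m\Big(1+\frac\kappa\lambda\Big).
$$

Apply case (i) from time $s$, and use $4e<11$. $\blacksquare$

**Proposition 7.** Write $D_s=\mathcal D(\rho_s)$ and $s_0=\kappa^{-1}\log\Sigma>0$. Lemma 12 gives

$$
D_s\le8\Sigma^2e^{-2\kappa s}\le8,\qquad s\ge s_0.\tag{10}
$$

This settles the case $\lambda=0$, so assume $\lambda>0$. For $s\ge s_0$ and $w=S_tu_s$, inequality (4) implies

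$$
\theta_tP_t\log u_s\le\log w\le G(w)\le w-1\le\theta_tP_t(u_s-1).
$$

By Lemma 1(i), the three numbers $\mathrm{Var}(u_s)$, $\mathrm{Var}(\log u_s)$ and $|\pi(\log u_s)|$ are at most $D_s$. Assumption (A₃) then gives

$$
\|G(w)\|^2\le e^{-2\kappa t}D_s\big(2M^2e^{-2\lambda t}+D_s\big).
$$

The right side is bounded uniformly in $s$ and $t$. If $t\le\kappa s/\lambda$, then (10) also gives $D_s\le8\Sigma^2e^{-2\lambda t}$. By Lemma 1(ii), there is therefore a constant $C_1\ge1$ such that

$$
D_{s+t}\le C_1e^{-2(\kappa+\lambda)t}D_s,\qquad s\ge s_0,\quad0\le t\le\kappa s/\lambda.
$$

Iterate along the times $s_0(1+\kappa/\lambda)^j$. Reaching time $t$ takes $O(\log t)$ steps, so the accumulated constant is polynomial in $t$. $\blacksquare$

## C Proof of Proposition 8

### C.1 A perturbed linear equation

We use the following regularity result [14, Théorème 3.6 and Lemme 3.3]. Let $-L$ be nonnegative and self-adjoint, and let $z$ be a mild solution of $z'=Lz+b$ with $b$ locally square integrable. Then $z'$ and $Lz$ are locally square integrable for $t>0$. Moreover, $\mathcal E(z_t)=\|(-L)^{1/2}z_t\|^2$ is locally absolutely continuous, with derivative $-2\langle Lz_t,z_t'\rangle$. These statements hold up to $t=0$ if $\mathcal E(z_0)<\infty$.

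**Lemma 14.** Assume (A₁) and (A₂). Let $z$ be a mild solution of $z'=Lz+b$ in $L^2_0$, with $z_0\ne0$ and $\|b_t\|\le\beta_t\|z_t\|$ for a bounded function $\beta$.

(i) The solution never vanishes.

Suppose in addition that $z$ is defined on $[0,\infty)$ and that $\beta$ is integrable.

(ii) The quantity $-t^{-1}\log\|z_t\|$ converges to a point $\mu$ of the spectrum of $-L$ on $L^2_0$, and $\mu\le\mathcal E(z_0)/\|z_0\|^2+\int_0^\infty\beta^2$.

(iii) If $L\xi=-\lambda\xi$ and $\|\xi\|=1$, then $A=\lim_te^{\lambda t}\langle\xi,z_t\rangle$ exists. With $I_T=\int_T^\infty\beta$, it satisfies

$$
\big|e^{-\lambda T}A-\langle\xi,z_T\rangle\big|\le(e^{I_T}-1)\|z_T\|,\qquad T\ge0.
$$

*Proof.* For $t>0$ and as long as $z\ne0$, set $\Lambda=\mathcal E(z)/\|z\|^2$ and $\zeta=Lz+\Lambda z$. Then $\zeta$ is orthogonal to $z$, and

$$
\Lambda'=-\frac{2\langle\zeta,\zeta+b\rangle}{\|z\|^2}\le-\frac{\|\zeta\|^2}{\|z\|^2}+\beta^2,\qquad\big|(\log\|z\|)'+\Lambda\big|\le\beta.
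$$

Starting from a small positive time, $\Lambda$ stays bounded on bounded intervals, and hence so does $\log\|z\|$. This proves (i).

For (ii), the function $\Lambda_t+\int_t^\infty\beta^2$ is nonincreasing. So $\Lambda_t$ has a limit $\mu$, which obeys the stated bound, and $-t^{-1}\log\|z_t\|\to\mu$. The ratio $\|\zeta\|^2/\|z\|^2$ is integrable at infinity. Thus $\|(L+\mu)z_t\|/\|z_t\|\to0$ along a sequence, and $\mu$ lies in the spectrum.

For (iii), Gronwall's lemma gives $e^{\lambda(t-T)}\|z_t\|\le\exp(\int_T^t\beta)\|z_T\|$. The derivative of $e^{\lambda(t-T)}\langle\xi,z_t\rangle$ is $e^{\lambda(t-T)}\langle\xi,b_t\rangle$. The integral of its absolute value over $[T,\infty)$ is at most $(e^{I_T}-1)\|z_T\|$. $\blacksquare$

### C.2 End of the proof

**Proof of (i).** Let $u_0=1+\varepsilon f$, with $f\ne0$ bounded and centered. Both sides of (4) equal $1+\varepsilon\theta_tP_tf+O(\varepsilon^2)$ uniformly. Since $G(r)=r-1+O((r-1)^2)$ near $1$,

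$$
\lim_{\varepsilon\to0}\frac{\mathcal D(\rho_t)}{\mathcal D(\rho_0)}=\theta_t^2\,\frac{\|P_tf\|^2}{\|f\|^2}.
$$

The supremum over $f$ is $e^{-2(\kappa+\lambda)t}$. Proposition 5 gives the reverse inequality.

**Differences of solutions.** Let $\psi(r)=r\log r-r+1$, so that $\pi(\psi(u_t))=\mathrm{KL}(\rho_t\|\pi)$. Equation (2) reads

$$
u'=Lu-\kappa(u-1)+\Gamma(u),\qquad\Gamma(u)=\kappa\big(u\,\pi(\psi(u))-\psi(u)\big).
$$

Suppose that $u,v$ are densities with $|\log u|,|\log v|\le\delta$. Then $|\psi(v)-\psi(u)|\le\delta|v-u|$ and $\pi(\psi(v))\le\delta$, so

$$
\|\Gamma(v)-\Gamma(u)\|\le3\kappa\delta e^\delta\|v-u\|.
$$

If $\log u_0$ and $\log v_0$ have oscillation at most $\omega$, then (4) gives $|\log u_t|,|\log v_t|\le\omega\theta_t$. Hence, when $u_0\neq v_0$, Lemma 14 applies to

$$
z_t=e^{\kappa t}(v_t-u_t),\qquad\beta_t=3\kappa\omega e^\omega e^{-\kappa t}.
$$

Since $\psi''(r)=1/r$ and $\psi(r)\le(r-1)^2$, we also have

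$$
\tfrac12e^{-\omega}\|u_t-1\|^2\le\mathrm{KL}(\rho_t\|\pi)\le\|u_t-1\|^2.\tag{11}
$$

**Proof of (ii).** Take $v\equiv1$. Lemma 14(ii) and (11) give the limit, with $\mu(\rho_0)\ge\lambda$. The functions $P_sf_0$, with $s>0$ and $f_0$ bounded and centered, form a core for $L$ in $L^2_0$. We may thus choose a bounded centered $f$ with $\mathcal E(f)/\|f\|^2$ arbitrarily close to $\lambda$. For $u_0=1+\varepsilon f$ we have $\omega=O(\varepsilon)$, so $\mu(\rho_0)\le\mathcal E(f)/\|f\|^2+O(\varepsilon^2)$.

**Proof of (iii).** Let $\xi\in L^2_0$ be a unit eigenfunction for $\lambda$, and define

$$
\mathcal A(u_0)=\lim_{t\to\infty}e^{(\kappa+\lambda)t}\langle\xi,u_t\rangle.
$$

By Lemma 14(iii) with $T=0$, the limit exists and $|\mathcal A(v_0)-\mathcal A(u_0)|\le e^{I_0}\|v_0-u_0\|$. The set $\{\mathcal A\ne0\}$ is therefore open in $\mathcal B$, and (11) gives the desired lower bound on it. To prove density, we show that $\mathcal A$ is not constant on any neighborhood of a given $u_0$.

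Let $\omega$ exceed the oscillation of $\log u_0$ by one, and fix $T$ with $e^{I_T}-1\le1/4$. Consider the linear equation

$$
y'=Ly+C_ty,\qquad C_ty=\kappa\big(y\,\pi(\psi(u_t))+u_t\,\pi(y\log u_t)-y\log u_t\big).
$$

The operators $C_t$ map $L^2_0$ to itself and are uniformly bounded. Let $U$ be the bounded map $y_0\mapsto y_T$.

The range of $U$ is dense. Indeed, let $p_0$ be orthogonal to it, and solve $p'=Lp+C_{T-t}^*p$ in $L^2_0$. The quantity $\langle y_t,p_{T-t}\rangle$ is constant for every $y_0$, so $p_T=0$. Lemma 14(i) then forces $p_0=0$.

Choose a bounded centered $f$ with $\|Uf-\xi\|\le1/4$, and put $v_0=u_0+\varepsilon f$. Order preservation and scaling give $\|v_t-u_t\|_\infty=O(\varepsilon)$. By Taylor's formula,

$$
\Gamma(v_t)-\Gamma(u_t)=C_t(v_t-u_t)+O(\varepsilon^2),
$$

and Gronwall's lemma gives $z_T/\varepsilon\to Uf$ as $\varepsilon\to0$. Now $\langle\xi,Uf\rangle\ge3/4$ and $\|Uf\|\le5/4$. Hence $|\langle\xi,z_T\rangle|>\|z_T\|/4$ for small $\varepsilon\ne0$. Lemma 14(iii) shows that $\mathcal A(v_0)\ne\mathcal A(u_0)$. $\blacksquare$

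## D Proof of Proposition 9

The positive constants $c,C,C'$ depend only on $d$ and $\nu$. Write $\theta=\theta_t$ and $w_t=S_tu_0$. We have

$$
e^{-C(1+|x|^2)}\le u_0(x)\le Ce^{-|x|^2/4},\qquad cr^{-\nu}\le\pi(|x|\ge r)\le Cr^{-\nu}\quad(r\ge1).
$$

**Upper bound.** By (4), $(w_t-1)_+\le C\theta$ and $(1-w_t)_+\le P_t\big((1-u_0^\theta)_+\big)$. Moreover,

$$
(1-u_0^\theta)_+\le\min\big(1,C\theta(1+|x|^2)\big).
$$

Since $\nu<4$, the tail estimate gives $\|w_t-1\|^2\le C\theta^{\nu/2}$. In particular $\pi(w_t)\to1$, and for large $t$,

$$
\mathrm{KL}(\rho_t\|\pi)\le\mathrm{Var}(u_t)\le C\theta^{\nu/2}.
$$

**Lower bound.** We have $P_tu_0(x)=\mathbb E\,u_0(X_t)$, where $dX_s=-\nabla V(X_s)\,ds+\sqrt2\,dB_s$ and $X_0=x$. The drift is bounded by $(d+\nu)/2$. For $t\ge1$ and $|x|\ge2(d+\nu)t$, the event $|X_t|\le|x|/2$ therefore requires $\sqrt2|B_t|\ge|x|/4$. For such $x$, it follows that

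$$
P_tu_0(x)\le Ce^{-c|x|^2/t}.
$$

By (4), for large $t$ we have $w_t\le1/4$ on the set $\{|x|\ge C'\sqrt{t/\theta}\}$. As $\pi(w_t)\to1$, eventually $u_t\le1/2$ on this set. Since $\psi$ is nonnegative, and decreasing on $[0,1]$,

$$
\mathrm{KL}(\rho_t\|\pi)\ge\psi(1/2)\,\pi\big(|x|\ge C'\sqrt{t/\theta}\big)\ge c\,(\theta/t)^{\nu/2}.
$$

The two bounds give the stated limit. $\blacksquare$
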